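\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[theorem]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}

\begin{document}

\title{Murmurations of Newforms with Respect to Atkin--Lehner Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

He, Lee, Oliver, and Pozdnyakov \cite{HLOP} discovered that the mean of the Frobenius traces $a_\ell$, over elliptic curves of given rank and of conductor near $X$, oscillates when the prime $\ell$ is comparable to $X$. Zubrilina \cite{Zub} proved that such \emph{murmurations} occur for newforms of squarefree level sorted by root number (see also \cite{NRWX}). The root number is a product of local signs. K.~Martin \cite{KM} conjectured that murmurations persist when these signs are prescribed one at a time, and also when the forms are weighted by a partial product of them, even the empty product. Beyond Zubrilina's case, the only progress known to us is his theorem covering one kind of family for small $\ell/X$.

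In this paper we prove the conjecture on prescribed signs \cite[Conjecture 1.10]{KM} in full, with an explicit limit. We also prove part (1) of the conjecture on partial products \cite[Conjecture 1.8]{KM} in full. Finally, we prove part (2) of that conjecture for the family of squarefree levels. This includes the case in which no sign is used at all.

Fix an even weight $k\ge2$ and a real number $\beta>1$. The letters $p$ and $\ell$ denote primes. Given a set $\cN$ of levels, let $\cF$ be the set of normalized newforms of weight $k$ on $\Gamma_0(N)$ with $N\in\cN$, $X\le N\le\beta X$, and $\ell\nmid N$. Let $w_Q(f)$ be the eigenvalue of the Atkin--Lehner involution $W_Q$ on $f$. All limits are taken as $\ell,X\to\infty$ with $\ell/X\to x\in[0,\infty)$.

\begin{theorem}\label{eigen}
Fix integers $0\le m<r$, primes $p_1<\dots<p_m$, and signs $\epsilon_1,\dots,\epsilon_r$. Let $\cN$ consist of all products $p_1\cdots p_r$ with $p_1<\dots<p_r$. The mean of $\ell^{1-k/2}a_\ell(f)$, over those $f\in\cF$ with $w_{p_i}(f)=\epsilon_i$ for all $i$, tends to
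\[
\epsilon_{m+1}\cdots\epsilon_r\sum_{Q_0M=p_1\cdots p_m}\Big(\prod_{p_i\mid Q_0}\epsilon_i\Big)\cM_{Q_0,M}(x;\beta),
\]
where $\cM_{Q_0,M}$ is the continuous function on $[0,\infty)\times(1,\infty)$ given by Definitions \ref{Vdef}--\ref{Mdef}.
\end{theorem}

\begin{definition}\label{Vdef}
$V(t)=U_{k-2}(t)\sqrt{1-t^2}$ for $|t|<1$, and $V(t)=0$ otherwise. Here $U_{k-2}$ is the Chebyshev polynomial of the second kind. We set $\delta_k=1$ if $k=2$ and $\delta_k=0$ if $k>2$, so that $\int V=\frac\pi2\delta_k$.
\end{definition}

\begin{definition}
$\fd$ is the multiplicative function with $\fd(p)=1-\frac1p$, $\fd(p^2)=1-\frac1p-\frac1{p^2}$, and $\fd(p^i)=(1-\frac1p)(1-\frac1{p^2})$ for $i\ge3$.
\end{definition}

\begin{definition}
For $s\in\Z$, put
\[
\kappa_p(s)=\frac{p^2}{p^2-1}\ \text{ if }p\mid s,\qquad
\kappa_p(s)=\frac{p(p^2-p-1)}{(p+1)(p-1)^2}\ \text{ if }p\nmid s.
\]
Let $\nu(s)=\prod_p\nu_p(s)$, where $\nu_p=\kappa_p$ if $p\nmid Q_0M$, $\nu_p=1$ if $p\mid Q_0$, and $\nu_p=(p-1)\kappa_p-p$ if $p\,\|\,M$. If $p^2\mid M$, then $\nu_p$ is the average \eqref{nup} below.
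\end{definition}

\begin{definition}\label{Mdef}
$\cM_{Q_0,M}(0;\beta)=0$, and for $x>0$ the value $\cM_{Q_0,M}(x;\beta)$ is
\[
\frac{24}{(k-1)(\beta^2-1)\fd(Q_0M)}\int_1^\beta\bigg(\delta_k\mu(M)x-\frac1\pi\sqrt{\frac{xv}M}\sum_{s\in\Z}\nu(s)V\Big(\frac s2\sqrt{\frac v{Mx}}\Big)\bigg)dv.
\]
\end{definition}

Thus the signs at the fixed primes are felt individually, while those at the varying primes enter only through their product.

Now attach to each $N\in\cN$ a factorization $N=QM$ with $(Q,M)=1$, and put
\[
A(\ell,X)=\frac1{\#\cF}\sum_{f\in\cF}\sqrt M\,w_Q(f)\,\ell^{1-k/2}a_\ell(f).
\]

\begin{theorem}\label{typeI}
Fix any positive integer $M$.
\begin{enumerate}
\item[(a)] If $Q$ runs over the squarefree integers prime to $M$ with exactly $j\ge1$ prime factors, then $A(\ell,X)\to\sqrt M\,\cM_{1,M}(x;\beta)$.
\item[(b)] If $Q$ runs over all squarefree integers prime to $M$, the same holds with $\nu_p$ replaced by $(1+p\kappa_p)/(p+1)$ for $p\nmid M$, and with $\fd(M)$ multiplied by $\prod_{p\nmid M}\big(1-\frac1{p^2+p}\big)$.
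\end{enumerate}
\end{theorem}

Part (b) with $M=1$ is due to Zubrilina, and for squarefree $M$ and $x<1/4M$ it is \cite[Theorem 1.9]{KM}.

The opposite situation, with $Q$ fixed, lies deeper. The trace formula then contains about $\sqrt X$ class numbers, and the trivial bound for $A(\ell,X)$ is about $\sqrt X$. Following \cite{KM}, let $\tilde A_\delta(\ell,X)$ be the mean of $A(\ell',X)$ over the primes $\ell'\in[\ell,\ell+\ell^\delta)$. Write $e(z)=e^{2\pi iz}$ and
\[
\Psi(z)=\int_{-1}^1V(t)e\big(z(1-t^2)\big)\,dt,\qquad \Psi_\beta(z)=\int_1^\beta\Psi(z/v)\,dv.
\]

\begin{theorem}\label{typeII}
There is an absolute constant $\delta_0<1$ with the following property. Fix $\delta\in(\delta_0,1)$ and a squarefree $Q\ge1$, and let $M$ run over the squarefree integers prime to $Q$. Then
\[
\tilde A_\delta(\ell,X)\to\frac{x}{(k-1)(\beta^2-1)}\sum_{\xi\in\Q^\times}C_Q(\xi)\Psi_\beta(\xi x),
\]
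the limit being $0$ when $x=0$. The coefficients are independent of $k$, $\beta$, and $\delta$, and they satisfy $\sum|C_Q(\xi)||\xi|^{-3/4}<\infty$. The limit is continuous on $[0,\infty)\times(1,\infty)$.
\end{theorem}

Theorems \ref{eigen} and \ref{typeI} use only classical analytic results. Theorem \ref{typeII} uses the zero-free half-plane for Dirichlet $L$-functions from the recent preprint \cite{QRH}, stated below as Theorem \ref{qrh}. We obtain $C_Q(\xi)$ as a convergent series and do not evaluate it in closed form. The other families in part (2) of \cite[Conjecture 1.8]{KM}, where $M$ runs over all integers or the level has a fixed number of prime factors, are not settled here.

In Section \ref{first} we write the trace formula in multiplicative form and prove Theorems \ref{eigen} and \ref{typeI}. Section \ref{bound} contains a bilinear bound for traces summed over the level, which is the main new estimate. We prove Theorem \ref{typeII} in Section \ref{last}.

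\section{Notation and proof of Theorems \ref{eigen} and \ref{typeI}}\label{first}

A \emph{discriminant} is an integer $\Delta\equiv0,1\pmod4$, and $\chi_\Delta=\leg\Delta\cdot$ is its Kronecker symbol. Implied constants may depend on $\ep$, on the fixed data, and on an upper bound for $\ell/X$. For any integer $\Delta$, put
\[
\rho_c(\Delta)=\#\{y\bmod 2c\colon y^2\equiv\Delta\ (\mathrm{mod}\ 4c)\},\qquad A_n(\Delta)=\sum_{c\mid n}\mu(n/c)\rho_c(\Delta).
\]
Both vanish unless $\Delta$ is a discriminant. If $\Delta=t^2-4u$, then $\rho_c(\Delta)$ counts the roots of $y^2-ty+u$ modulo $c$. So for a discriminant, $A_n(\Delta)$ is multiplicative in $n$, with $A_p=\chi_\Delta(p)$, and $A_{p^i}=0$ for $i\ge2$ unless $p\mid\Delta$. Counting square roots modulo prime powers gives
\begin{equation}\label{Asize}
A_n(-mf^2)\ll n^\ep(n,f^2)^{1/2}\qquad(m\text{ squarefree}).
\end{equation}
Detecting the congruence with additive characters and bounding the Gauss sums gives
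\begin{equation}\label{Afourier}
A_n(\Delta)=\sum_\theta\gamma(\theta)e(\theta\Delta),\qquad\gamma(\theta)\ll n^{-1/2},
\end{equation}
where $\theta$ runs over the elements of $\Q/\Z$ for which $4\theta$ has denominator exactly $n$.

For a negative discriminant, let $L(\Delta)=\sum_ff^{-1}L(1,\chi_{\Delta/f^2})$, summed over those $f$ for which $\Delta/f^2$ is a discriminant. The Hurwitz class number is $\sqrt{|\Delta|}L(\Delta)/\pi$. By \cite[Proposition 3]{Zag},
\[
L(\Delta)=\prod_p\lambda_p(\Delta),\qquad
\lambda_p(\Delta)=\frac1{1-p^{-2}}\sum_{i\ge0}\frac{A_{p^i}(\Delta)}{p^i}=\frac p{p+1}\sum_{i\ge0}\frac{\rho_{p^i}(\Delta)}{p^i}.
\]
We have $\lambda_p(\Delta)=1+\lambda_p(\Delta/p^2)/p$ if $\Delta/p^2$ is a discriminant, and $\lambda_p(\Delta)=(1-\chi_\Delta(p)/p)^{-1}$ otherwise. Hence $\frac p{p+1}\le\lambda_p\le\frac p{p-1}$ and $L(\Delta)\ll\log^2|\Delta|$. The function $\lambda_p$ is $p$-adically continuous and invariant under multiplication by squares of $p$-adic units.

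Given $d\ge1$, write $(d,\Delta)=c^2b$ with $b$ squarefree, and let $\Delta'=\Delta/(bc)^2$. Put $L_d(\Delta)=c\,\chi_{\Delta'}(d/c^2b)L(\Delta')$ if $\Delta'$ is a discriminant, and $L_d(\Delta)=0$ otherwise. For squarefree $d$, this amounts to replacing $\lambda_p$ by $p(\lambda_p-1)$ at each $p\mid d$. Finally, put
\[
t_d(\ell)=\sum_{|s|<B}V(s/B)L_d(Q^2s^2-4Q\ell),\qquad B=2\sqrt{\ell/Q},
\]
and let $\cT(N,Q,\ell)$ be $\ell^{1-k/2}$ times the trace of $T_\ell W_Q$ on the newforms of level $N$.

The next statement is the trace formula of Skoruppa and Zagier \cite[\S2, (5) and (7)]{SZ}, specialized to squarefree $Q$; see also \cite{KM}. Their $H_d(\Delta)$ is $\sqrt{|\Delta|}L_d(\Delta)/\pi$.

\begin{prop}\label{trace}
Let $\alpha$ be multiplicative with $\alpha(p)=\alpha(p^2)=-1$, $\alpha(p^3)=1$, and $\alpha(p^i)=0$ for $i\ge4$. Let $N=QM$ with $Q$ squarefree, $(Q,M)=1$, and $\ell\nmid N$. If $Q>1$, or if $M>1$ is squarefree, then
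\[
\cT(N,Q,\ell)=\delta_k\mu(M)(\ell+1)-\frac{\sqrt{Q\ell}}\pi\sum_{d\mid M}\alpha(M/d)t_d(\ell).
\]
For $N=1$ there is an additional term $-\ell^{1-k/2}$.
\end{prop}

The convolution factors over primes:
\[
\sum_{d\mid M}\alpha(M/d)L_d(\Delta)=\prod_{p\nmid M}\lambda_p(\Delta)\prod_{p\mid M}\lambda_{p,M}(\Delta).
\]
Each $\lambda_{p,M}$ is continuous and invariant under squares of units, and $\lambda_{p,M}=(p-1)\lambda_p-p$ if $p\,\|\,M$. For $p\mid M$ we set
\begin{equation}\label{nup}
\nu_p(s)=\text{the mean of }\lambda_{p,M}(u^2s^2-4u)\text{ over }u\in\Z_p^\times.
\end{equation}
Part (c) of the next lemma shows that this agrees with the earlier definition when $p\,\|\,M$.

\begin{lemma}\label{local}
Let $\Delta=Q^2s^2-4Q\ell$, with $Q$ squarefree and $\ell\nmid Q$.
\begin{enumerate}
\item[(a)] If $p\mid Q$, then $\lambda_p(\Delta)=1$.
\item[(b)] If $(n,Q)=1$, then $\sum_{s\bmod n}A_n(\Delta)e(hs/n)$ is the Kloosterman sum $S(\ell,h^2\bar Q;n)$. For $p\ne\ell$, the mean of $\lambda_p(\Delta)$ over $s\in\Z_p$ is $1$.
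\item[(c)] The mean of $\lambda_p(u^2s^2-4u)$ over $u\in\Z_p^\times$ is $\kappa_p(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the polynomial $y^2-Qsy+Q\ell$ is Eisenstein at $p$, so $\rho_p=1$ and $\rho_{p^i}=0$ for $i\ge2$.

In (b), replacing $y$ by $Qy$ gives
\[
A_n(\Delta)=\frac1n\sum_{\substack{a\bmod n\\(a,n)=1}}\ \sum_{y\bmod n}e\Big(\frac{a(Qy^2-Qsy+\ell)}n\Big),
\]
and the sum over $s$ forces $aQy\equiv h$. Taking $h=0$ shows that $A_n$ has mean $\mu(n)/n$ when $\ell\nmid n$. Together with (a), this gives the second assertion.

In (c), we count solutions of $u(sy-1)\equiv y^2\pmod{p^i}$ with $i\ge1$. A residue $y$ admits exactly one unit $u$ if $y$ and $sy-1$ are units, and none otherwise. So $\rho_{p^i}$ has mean $1$ if $p\mid s$ and mean $\frac{p-2}{p-1}$ if $p\nmid s$. Summing over $i$ gives $\kappa_p(s)$.
\end{proof}

Fix $j\ge1$. Call a negative discriminant $\Delta\ge-X^3$ \emph{regular} if the primitive $L$-function attached to $\chi_\Delta$ has no zero with real part at least $1-\frac1{300j}$ and imaginary part at most $X^3$ in absolute value. The density estimate
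\[
\sum_{q\le U}\ \sideset{}{^*}\sum_{\chi\bmod q}N(\sigma,U,\chi)\ll U^{9(1-\sigma)}\log^{14}U\qquad(\tfrac12\le\sigma\le1)
\]
of \cite[Theorem 12.2]{Mon} shows that the irregular $\Delta$ arise from $O(X^{1/8j})$ fundamental discriminants. For regular $\Delta$, the usual contour integration (see \cite[\S2]{GS}) gives, uniformly,
\begin{equation}\label{regular}
L(\Delta)\sim\prod_{p\le y}\lambda_p(\Delta),\qquad\sum_{p\le Y}\chi_\Delta(p)=o\Big(\frac Y{\log Y}\Big)\quad(X^{1/2}\le Y\le X^2),
\end{equation}
where $y$ is a suitable fixed power of $\log X$.

\begin{lemma}\label{moments}
Let $X/\log^{10}X\le\ell\ll X$. Choose $\Delta=Q^2s^2-4Q\ell$, with $Q\ll X$ squarefree and prime to $\ell$, at random in one of the following ways:
\begin{enumerate}
\item[(i)] $s$ and $Q_1$ are given, and $Q=Q_1q$ with $q$ a prime in $[Y,\beta Y]$, where $Y\gg X^{1/j}$;
\item[(ii)] $s$ is given, and $Q\in[X/M,\beta X/M]$ is prime to a fixed integer $M$;
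\item[(iii)] $Q\le\ell X^{-1/2j}$ is given, and $|s|<B$.
\end{enumerate}
Count the outcomes with $\Delta\ge0$ as contributing zero. Then $\Delta$ is irregular with probability $O(X^{-1/9j})$, and $L(\Delta)^2$ has bounded mean. In cases (i) and (ii), the mean of $|L(\Delta)-\prod_{p\le K}\lambda_p(\Delta)|$ tends to $0$ as first $X$ and then $K$ tends to infinity. All of this is uniform in the given parameters.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_0f^2$ with $\Delta_0$ fundamental. The odd part of $Q$ divides $\Delta_0$, so in (i) and (ii) each $\Delta_0$ occurs $O(X^\ep)$ times. The same holds in (iii), since $(Qs)^2+|\Delta_0|f^2=4Q\ell$ has $O(X^\ep)$ solutions. This proves the first assertion, and irregular $\Delta$ may be ignored.

For regular $\Delta$, \eqref{regular} gives $L(\Delta)\ll\prod_{2<p\le\sqrt{\log X}}\lambda_p^*$, where $\lambda_p^*=\lambda_p$ if $p\nmid\Delta$ and $\lambda_p^*=\frac p{p-1}$ if $p\mid\Delta$. By Lemma \ref{local}(a), we may omit the primes dividing $Q_1$ in (i) and those dividing $Q$ in (iii). At the other primes, when the random variable runs over residues modulo $p$, the mean of $\chi_\Delta(p)$ and the probability that $p\mid\Delta$ are both $O(1/p)$. So $(\lambda_p^*)^2$ has mean $1+O(p^{-2})$. The product of these primes is $X^{o(1)}$. Hence the random variable has bounded density relative to the uniform distribution modulo that product; in (i) we use reduced classes and the Brun--Titchmarsh inequality. This bounds the mean square of $L(\Delta)$, and likewise that of $\prod_{p\le K}\lambda_p$.

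It remains to show that $\sum_{K<p\le y}\log\lambda_p\to0$ in probability. We have $\log\lambda_p=\chi_\Delta(p)/p+O(p^{-2})$, with a further error $O(1/p)$ when $p\mid\Delta$ and $p\nmid Q$. The errors have total mean $O(1/K)$. Expand the square of $\sum_{K<p\le y}\chi_\Delta(p)/p$, and apply the Siegel--Walfisz theorem in (i) or the elementary count of squarefree numbers in progressions in (ii). The mean square is $O(1/K)+o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{eigen} and \ref{typeI}]
By G.~Martin's formula \cite[Theorem 1]{GM}, the number of newforms of level $N$ is
\begin{equation}\label{dim}
\tfrac{k-1}{12}N\fd(N)+O(\sqrt N).
\end{equation}
For squarefree $N$ and $Q>1$, the trace of $W_Q$ on them is $O(N^{1/2+\ep})$ by \cite{KMdim}. Expanding the projector $\prod_i\frac12(1+\epsilon_iW_{p_i})$, we see that Theorems \ref{eigen} and \ref{typeI}(a) follow from the next claim.

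\emph{Let $N=N_0q_1\cdots q_j$, with $N_0$ fixed and $q_1<\dots<q_j$ primes outside a fixed finite set containing the primes dividing $N_0$. Let $Q=Q_0\prod_{i\in I}q_i$, where $Q_0\,\|\,N_0$ is squarefree, and let $M=N/Q$. If $I=\{1,\dots,j\}$, the mean of $\cT(N,Q,\ell)/X$ over the levels tends to $(\beta-1)^{-1}$ times the integral in Definition \ref{Mdef}. For any other $I$ it tends to $0$, provided that $N_0$ is squarefree.}

Proposition \ref{trace} gives $\cT\ll\ell+\sqrt{Q\ell}\sum_{|s|<B}L(\Delta)$, which is $o(X)$ if $\ell<X/\log^{10}X$. Otherwise put $q=q_j$ and $P=N/q$. For given $P$, apply Lemma \ref{moments}(i) if $q\mid Q$ and Lemma \ref{moments}(iii) if $q\nmid Q$. This gives
\[
\sum_q|\cT(N,Q,\ell)|\ll\sqrt{\ell X}\,\frac X{P\log X}.
\]
There are $\asymp X(\log\log X)^{j-1}/\log X$ levels, so the case $x=0$ follows. When $j\ge2$, the same bound lets us discard all $P$ with $P>X^{1/4}$ or $q_1\le\log\log X$, because their reciprocals sum to $o((\log\log X)^{j-1})$. Assume now that $x>0$. We fix one of the remaining $P$ and average over the primes $q\in[X/P,\beta X/P]$.

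\emph{Case 1: $I=\{1,\dots,j\}$.} Only boundedly many $s$ occur. By Lemma \ref{moments}, we may truncate the Euler product at a large fixed $K$. For $p\le K$ we have $\Delta=\ell^2(u^2s^2-4u)$ with $u=Q/\ell$. The ratio $v=N/X$ and the elements $u\in\Z_p^\times$, for $p\le K$ and $p\nmid Q_0$, become jointly equidistributed. By Lemma \ref{local} and \eqref{nup}, the local factors have means $\nu_p(s)$. Since $Q=vX/M$, letting $K\to\infty$ gives the claim.

\emph{Case 2: $j\in I$ but $I\ne\{1,\dots,j\}$.} Now $B\asymp\sqrt M\to\infty$. For $d\mid M$, write $d=d_0d_1$ with $d_0=(d,N_0)$. Then $L_d(\Delta)=\chi_\Delta(d_1)L_{d_0}(\Delta)$ unless $(d_1,\Delta)>1$, an event of probability $o(1)$ by Brun--Titchmarsh. By Lemma \ref{moments}, we may therefore replace $L_d(\Delta)$ by $\chi_\Delta(d_1)\psi(\Delta)$, where $\psi$ has a fixed period and approximates uniformly a truncated Euler product of $L_{d_0}$. The mean error in $t_d(\ell)$ is an arbitrarily small multiple of $B$.

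If $d_1=1$, we have a Riemann sum. By Lemma \ref{local}(b), the mean over $s$ of $\lambda_p$ is $1$ and that of $p(\lambda_p-1)$ is $0$. So the mean of $t_d(\ell)/B$ tends to $\frac\pi2\delta_k$ if $d=1$, and to $0$ otherwise. The term $d=1$ cancels the first term in Proposition \ref{trace}, up to $o(X)$.

If $d_1>1$, divide the primes $q$ into boundedly many short intervals and residue classes. On each part we may replace $V(s/B)\psi(\Delta)$, with an arbitrarily small error, by bounded numbers $b_s$ independent of $q$. Since $d_1\le X^{1/4}$, Brun--Titchmarsh bounds the mean square of $\sum_sb_s\chi_\Delta(d_1)$ by
\[
\ll\frac1{\phi(d_1)}\sum_{\substack{u\bmod d_1\\(u,d_1)=1}}\Big|\sum_{|s|\ll B}b_s\Big(\frac{us^2-4}{d_1}\Big)\Big|^2\ll B+\frac{B^2}p,
\]
where $p$ is any prime factor of $d_1$. Indeed, the pair $(s,s')$ contributes $O(1/p)$ unless $s\equiv\pm s'\pmod p$. As $p>\log\log X$, these $d$ contribute $o(X)$ to the mean of $\cT$.

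\emph{Case 3: $j\notin I$.} The terms of Proposition \ref{trace} with $q\nmid d$, together with the first term, add up to $-\cT(P,Q,\ell)+O(1)$. By Deligne's bound this is $O(P\sqrt\ell)=o(X)$. If $d=qd'$, then $L_d(\Delta)=\chi_\Delta(q)L_{d'}(\Delta)$, because $|\Delta|<q^2$. Here $\Delta$ does not depend on $q$. By \eqref{regular} and Lemma \ref{moments}(iii), these terms also have mean $o(X)$. The claim is proved.

For Theorem \ref{typeI}(b), repeat the upper bound and Case 1 using Lemma \ref{moments}(ii). A prime $p\nmid M$ now divides $Q$ with probability $1/(p+1)$, and then $\lambda_p=1$ and $\fd(N)$ acquires the factor $1-1/p$. This accounts for the two modifications in the statement.
\end{proof}

\section{A bilinear bound for traces}\label{bound}

From now on $Q$ is fixed. The sum $t_d(\ell)$ for $d>1$ is essentially a combination of the normalized Hecke eigenvalues of about $d$ newforms. The following proposition gives square-root cancellation among all the forms with $d\le D$, in mean square over $\ell$, even when $D$ is as large as $\ell$.

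\begin{prop}\label{bilinear}
Let $Q<Z\ll X$ and $D\ll X$. Let $|c_d|\le1$, with $c_d$ supported on squarefree $d$ prime to $Q$ with $1<d\le D$. Let $u$ be a complex sequence supported on the primes in $[Z,2Z]$. Then
\[
\sum_\ell u(\ell)\sum_dc_dt_d(\ell)\ll X^\ep DZ^{1/2}\|u\|_2.
\]
\end{prop}

We shall expand $L_d$ in terms of the $A_n$. The next lemma deals with large $n$. It relies on Heath-Brown's quadratic large sieve \cite{HB}:
\[
\sum_{m\le U}\Big|\sum_{n\le Y}a_n\Big(\frac mn\Big)\Big|^2\ll(UY)^\ep(U+Y)\sum_{n\le Y}|a_n|^2,
\]
where $m$ is squarefree and $n$ is odd and squarefree.

\begin{lemma}\label{large}
Let $Z\ll X$ and $\sqrt Z\le Y\le X^{24}$. Let $|C_n|,|b_s|\le1$, with $b_s$ supported on $s\ll\sqrt Z$. Put
\[
F(\Delta)=\sqrt{|\Delta|/Z}\sum_{Y<n\le2Y}\frac{C_n}nA_n(\Delta)
\]
for $-8QZ\le\Delta<0$, and $F(\Delta)=0$ otherwise. Then
\[
\sum_{m\in\Z}\Big|\sum_sb_sF(Q^2s^2-m)\Big|^2\ll X^\ep Z.
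\]
\end{lemma}

\begin{proof}
Put $G(\theta)=\sum_sb_se(-Q^2s^2\theta)$ and $\hat F(\theta)=\sum_\Delta F(\Delta)e(\Delta\theta)$. The sum to be bounded is $\mathcal I=\int_0^1|G\hat F|^2$. The divisor bound gives $\|G\|_4^4\ll X^\ep Z$. The frequencies in \eqref{Afourier} are distinct and $\gg Y^{-2}$ apart, so
\begin{equation}\label{sup}
\|\hat F\|_\infty\ll X^\ep Y^{-3/2}(Z+Y^2)\ll X^\ep Y^{1/2}.
\end{equation}

Write $n=n'n''$, where $n'$ is the product of the odd primes exactly dividing $n$. Then $A_n(\Delta)=\leg\Delta{n'}A_{n''}(\Delta)$. Fix $f$. Apply Minkowski's inequality in $n''$, then \eqref{Asize}, and then the quadratic large sieve in $n'$. Since $n''$ is a power of $2$ times a squarefull number, we have $\sum_{n''\le2Y}((n'',f^2)/n'')^{1/2}\ll X^\ep$. It follows that
\begin{equation}\label{eachf}
\sum_{m\text{ squarefree}}|F(-mf^2)|^2\ll X^\ep\Big(1+\frac Z{f^2Y}\Big).
\end{equation}

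Split $F=F_1+F_2$ according as $f^2\le Z/Y$ or not. By \eqref{eachf} and Cauchy's inequality,
\[
\|F_1\|_2^2\ll X^\ep Z/Y,\qquad\|F_2\|_2^2\ll X^\ep\sqrt Z,\qquad\|F_2\|_1\ll X^\ep\sum_{f\ll\sqrt Z}\frac{\sqrt Z}f\ll X^{2\ep}\sqrt Z.
\]
The equation $Q^2(s^2-s'^2)=\Delta-\Delta'$ has $O(\sqrt Z)$ solutions if $\Delta=\Delta'$, and $O(X^\ep)$ otherwise. After renaming $\ep$, therefore,
\[
\|G\hat F_2\|_2^2\ll\sqrt Z\|F_2\|_2^2+X^\ep\|F_2\|_1^2\ll X^\ep Z.
\]
Using \eqref{sup}, we conclude that
\[
\mathcal I\le\|\hat F\|_\infty\|G\|_4^2\|F_1\|_2+\mathcal I^{1/2}\|G\hat F_2\|_2\ll X^\ep Z+(X^\ep Z\mathcal I)^{1/2},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Let $\Delta=Q^2s^2-4Q\ell<0$, and put $\zeta_Q=\prod_{p\nmid Q}(1-p^{-2})^{-1}$. The Euler product for $L_d$ and Lemma \ref{local}(a) give
\[
L_d(\Delta)=\zeta_Q\sum_{(n,Q)=1}\frac{(d,n)^2}{d}\frac{A_n(\Delta)}n.
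\]
Comparing Euler factors, we see that the coefficients of this series are the convolution of $\chi_\Delta$ with a function $h$ satisfying $\sum|h(n)|n^{-3/4}\ll X^3$. Their partial sums up to $Y$ are thus $O(X^4Y^{3/4})$, and the terms $n>X^{24}$ contribute $O(X^{-2})$. It therefore suffices to prove
\begin{equation}\label{target}
\sum_{n\le X^{24}}\frac{C_n}n\sum_\ell u(\ell)\sum_sV(s/B)A_n(\Delta)\ll X^\ep Z^{1/2}\|u\|_2,
\end{equation}
where $C_n=\zeta_QD^{-1}\sum_dc_d(d,n)^2/d\ll\tau(n)$ for $(n,Q)=1$, and $C_n=0$ otherwise.

For $\Delta<0$ we have
\begin{equation}\label{separate}
V(s/B)=U_{k-2}(s/B)\sqrt{|\Delta|/4Q\ell},
\end{equation}
and $U_{k-2}(s/B)$ is a polynomial in $s^2/\ell$. Treating its monomials one at a time separates $s$, $\ell$, and $\Delta$. Cauchy's inequality in $\ell$ and Lemma \ref{large} then handle all $n>\sqrt Z$.

For $n\le\sqrt Z$ we use Poisson summation in $s$, as Soundararajan and Young \cite{SY} do for positive discriminants. By Lemma \ref{local}(b),
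\[
\sum_sV(s/B)A_n(\Delta)=\frac Bn\sum_{h\in\Z}\hat V(hB/n)S(\ell,h^2\bar Q;n).
\]
Here $\hat V(y)$ is a constant multiple of $J_{k-1}(2\pi y)/y$, so $\hat V(y),\hat V'(y)\ll(1+|y|)^{-3/2}$.

For $h=0$ the Kloosterman sum is $\mu(n)$. The complete sum $\sum_nC_n\mu(n)/n^2$ vanishes, because for each $d>1$ its Euler factors at $p\mid d$ are zero. The sum over $n\le\sqrt Z$ is therefore $O(X^\ep Z^{-1/2})$. So $h=0$ contributes $O(X^\ep\|u\|_1)$, which is acceptable. The same bound for $|h|>Z$ is trivial.

Let $0<|h|\le Z$ and $Y/2<n\le Y\le\sqrt Z$, and put $E=|h|\sqrt Z/Y$. Divide $[Z,2Z]$ into $\lceil E\rceil$ equal intervals. On each of them, partial summation removes the factor $B\hat V(hB/n)$ at a cost of $O(\sqrt ZE^{-3/2})$, uniformly in $n$. Open the Kloosterman sums. Apply Cauchy's inequality and the additive large sieve to the fractions $a/n$ on each interval, and then Cauchy's inequality to the sum over the intervals. The contribution to \eqref{target} is
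\[
\ll X^\ep Y^{-2}\cdot\sqrt ZE^{-3/2}\cdot Y(EY^2+Z)^{1/2}\|u\|_2\ll\frac{X^\ep}{|h|}Z^{1/2}\|u\|_2,
\]
since $EY^2\le|h|Z$. Summing over $h$ and over dyadic $Y$ proves \eqref{target}.
\end{proof}

\section{Averages with $Q$ fixed}\label{last}

We use the following result.

\begin{theorem}[\cite{QRH}]\label{qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

Its standard consequences, for any character $\chi$ modulo $q$ and for $(a,q)=1$, are
\begin{equation}\label{mobius}
\sum_{n\le y}\mu(n)\chi(n)\ll y^{8/9}q^\ep,\qquad\sum_{n>y}\frac{\mu(n)\chi(n)}{\phi(n)}\ll y^{-1/9}q^\ep,
\end{equation}
\begin{equation}\label{pnt}
\sum_{\substack{p\le y\\p\equiv a\ (\mathrm{mod}\ q)}}\log p=\frac y{\phi(q)}+O(y^{8/9}q^\ep).
\end{equation}

Throughout this section $1-\delta$ is positive and sufficiently small, and $T=X^{1-\delta}$. We average over the primes in $[Z,Z+J)$, where $J=Z^\delta$, $Z\to\infty$, and $Z/X\to x$. The number $\pi_J$ of these primes is asymptotic to $J/\log Z$. On this interval define
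\[
\omega_0(m)=\frac1{\pi_J\log m},\qquad\omega(m)=\sqrt{m/X}\,\omega_0(m),\qquad u(m)=\Lambda'(m)\omega(m),
\]
and let all three vanish elsewhere. Here $\Lambda'(m)=\log m$ if $m$ is prime and $\Lambda'(m)=0$ otherwise. Then $\int\omega_0\to1$, and $\omega$ has size and total variation $O(1/J)$.

For $\Delta<0$ and real $s$, put $m=(Q^2s^2-\Delta)/4Q$ and $t=s\sqrt{Q/4m}$. Define
\[
w(\Delta)=\sum_{s\in\Z}u(m)V(t),\qquad\Phi(\Delta)=\int_{\mathbb R}\omega(m)V(t)\,ds,
\]
and let both vanish for $\Delta\ge0$. They are supported on $|\Delta|\ll X$, the function $\Phi$ is continuous, and $\Phi\ll\sqrt X/J$. The Hardy--Littlewood singular series for $w$ is
\[
\fS(\Delta)=\sigma(\Delta)\prod_{p\nmid2Q}\Big(1-\frac1{p-1}\Big(\frac\Delta p\Big)\Big),
\]
where $\sigma(\Delta)$ is $2Q/\phi(2Q)$ times the density of integers $s$ for which $m$ is an integer prime to $2Q$. The function $\sigma$ has period $8Q^2$, and $\fS(\Delta)\ll|\Delta|^\ep$ by \eqref{mobius}.

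\begin{lemma}\label{model}
If $Z\ge X/T^2$, then $\|w-\Phi\fS\|_2\ll T^3X^{-1/270+\ep}$, the norm being taken over the negative integers.
\end{lemma}

\begin{proof}
Note that $X/J\le T^3$. Put $R=X^{1/30}$, and consider the familiar approximation $\Lambda_R(m)=\sum_{n\le R}\mu(n)c_n(m)/\phi(n)$, where $c_n$ is the Ramanujan sum. It satisfies $\Lambda_R(m)\ll X^\ep$ for $1\le m\ll X$. We claim that
\begin{equation}\label{uniform}
\sum_{m\le y}(\Lambda'(m)-\Lambda_R(m))e(m\theta)\ll X^{1+\ep}R^{-1/2}\qquad(y\ll X,\ \theta\in\mathbb R).
\end{equation}
Choose a reduced fraction $a/n$ with $n\le X/R$ and $|\theta-a/n|\le R/nX$. If $n\le R$, both sums equal $\frac{\mu(n)}{\phi(n)}\sum_{m\le y}e(m(\theta-a/n))$, with error $O(RX^{8/9+\ep})$ for $\Lambda'$ by \eqref{pnt} and error $O(R^3)$ for $\Lambda_R$. If $n>R$, Vinogradov's estimate bounds the sum with $\Lambda'$. Moreover, $\theta$ is then at distance at least $R/2n'X$ from any fraction with denominator $n'\le R$, and at most one such fraction is closer than $1/2R^2$. So the sum with $\Lambda_R$ is $O(X^{1+\ep}/R+R^3)$. This proves \eqref{uniform}.

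Let $w_R$ be $w$ with $\Lambda_R$ in place of $\Lambda'$, where $\Lambda_R$ vanishes off the integers. Separating variables as in \eqref{separate}, we bound $\|w-w_R\|_2$ by $O(1)$ terms of the form $\|G\|_6\|\hat v\|_3$. Here $G$ is as in Lemma \ref{large}, and $v(m)$ is $(\Lambda'-\Lambda_R)(m)\omega(m)$ times a power of $Z/m$. Now
\[
\|G\|_6^6\le\|G\|_\infty^2\|G\|_4^4\ll X^{2+\ep},\qquad\|\hat v\|_3^3\le\|\hat v\|_\infty\|v\|_2^2\ll X^{2+\ep}R^{-1/2}J^{-3}.
\]
Hence $\|w-w_R\|_2\ll X^\ep T^3R^{-1/6}$.

For fixed $\Delta$, the function $\omega(m)V(t)$ has variation $O(1/J)$ in $s$. Summing over residue classes gives $w_R=\Phi\fS_R+O(R^2/J)$, where $\fS_R(\Delta)$ is the mean of $\Lambda_R(m)$ over $s\in\Z$. A prime $p\nmid2Q$ dividing $n$ contributes the factor $\leg\Delta p$ to the mean of $c_n(m)$. So \eqref{mobius} gives $\fS_R=\fS+O(X^\ep R^{-1/9})$. Since $\|\Phi\|_2\ll T^3$, the lemma follows.
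\end{proof}

The next lemma uses the classical observation that this singular series is essentially the reciprocal of $L(1,\chi_\Delta)$. It therefore cancels the class number in the trace formula.

\begin{lemma}\label{cancel}
For each $b\ge1$ there are functions $P_{b,n}$ of period $8Q^2n$, supported on discriminants, such that
\[
\fS(b^2\Delta)L(\Delta)=\sum_{n\ge1}P_{b,n}(\Delta)
\]
for every negative discriminant $\Delta$. There are numbers $\eta_b(n)$ with $\sum_n\eta_b(n)n^{1/3}\ll b^\ep$ such that $P_{b,n}(\Delta)\ll n^\ep\eta_b(n)(n,\Delta)^{1/2}$ and every Fourier coefficient of $P_{b,n}$ is $O(n^{\ep-1/2}\eta_b(n))$.
\end{lemma}

\begin{proof}
For $p\nmid2Qb$, put $\chi=\leg\Delta p$ and $E_p=-(\chi+\chi^2)/(p^2-p)$. Then
\[
\Big(1-\frac\chi{p-1}\Big)\sum_{i\ge0}\frac{A_{p^i}}{p^i}=1+E_p+\sum_{i\ge2}\frac{A_{p^i}}{p^i}.
\]
Write $n=n_1n_2$, where $n_1$ is the product of the primes $p\,\|\,n$ with $p\nmid2Qb$. We may take
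\[
P_{b,n}(\Delta)=\zeta(2)\sigma(b^2\Delta)\frac{A_{n_2}(\Delta)}{n_2}\prod_{p\mid n_1}E_p,\qquad\eta_b(n)=n_1^{-3/2}n_2^{-1}.
\]
The two bounds for $P_{b,n}$ follow from \eqref{Asize} and \eqref{Afourier}. The bound for the sum follows from its Euler product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeII}]
Put $W(M)=\sqrt{M/X}$ if $X\le QM\le\beta X$, and $W(M)=0$ otherwise. Insert Proposition \ref{trace}, writing $M=ad$. The term $d=1$ and the first term together equal $\mu(M)(\cT(Q,Q,\ell)+O(1))$, where the bracket is independent of $M$ and is $O(\sqrt\ell)$. By \eqref{mobius}, they contribute $o(1)$ to the average.

The condition $\ell\nmid M$ excludes $O(X/Z)$ levels, and $t_d(\ell)\ll X^\ep\sqrt Z$. Dropping this condition from both numerator and denominator therefore costs $O(X^{-1/2+\ep})$. By \eqref{dim}, the denominator is then asymptotic to $(k-1)(\beta^2-1)X^2$ times a positive constant depending on $Q$. The numerator is $-\sqrt QX\Sigma/\pi$, where
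\[
\Sigma=\sum_{\substack{ad\text{ squarefree}\\(ad,Q)=1,\ d>1}}\mu(a)W(ad)\sum_\ell u(\ell)t_d(\ell).
\]
Our task is to find the limit of $\Sigma/X$.

\emph{Step 1: large $a$.} For $d\asymp D$, the sum over $a$ in any interval is $O(X^\ep(X/D)^{8/9})$ by \eqref{mobius}. Also $Z^{1/2}\|u\|_2\ll X^\ep(TZ/X)^{1/2}$. By Proposition \ref{bilinear}, these $d$ contribute
\[
\ll X^{1+\ep}(D/X)^{1/9}(TZ/X)^{1/2}.
\]
If $Z<X/T^2$, then $\Sigma=o(X)$, as required for $x=0$. So assume $Z\ge X/T^2$. The same estimate shows that the terms with $a>T^9$ contribute $o(X)$.

\emph{Step 2: reduction to periodic weights.} For squarefree $d$, the definition of $L_d$ reads
\[
L_d(\Delta)=\sum_{bd'=d}\chi_{\Delta/b^2}(d')L(\Delta/b^2),
\]
where only those $b$ occur for which $\Delta/b^2$ is a discriminant. Hence
\[
\Sigma=\sum_{a\le T^9}\mu(a)\sum_b\sum_{\Delta<0}w(b^2\Delta)L(\Delta)K_{a,b}(\Delta)+o(X),\qquad
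K_{a,b}(\Delta)=\sum_{d'}W(abd')\chi_\Delta(d').
\]
Here $\Delta$ runs over discriminants, and $abd'$ is always squarefree and prime to $Q$.

Armon \cite{Arm}, sharpening a theorem of Jutila, proved that
\[
\sum_{|\Delta|\le U}\Big|\sum_{n\le Y}\chi_\Delta(n)\Big|^2\ll UY\log U\qquad(U\ge3,\ Y\ge1),
\]
where the sum is over nonsquare discriminants. Remove the conditions on $d'$ by M\"obius inversion, and apply Minkowski's inequality and partial summation. On the range $|\Delta|\ll X/b^2$ this gives
\[
\|K_{a,b}\|_2\ll X^{1+\ep}b^{-3/2}.
\]
By Cauchy's inequality and Lemma \ref{model}, replacing $w$ by $\Phi\fS$ costs $O(T^{12}X^{1-1/270+\ep})=o(X)$.

Now expand by Lemma \ref{cancel}. The terms $n>U$ of that expansion have norm $O(X^{1/2+\ep}U^{-1/4})$ on $|\Delta|\ll X$. Since $\Phi\ll T^3X^{-1/2}$, the terms with $b>T^{52}$ or $n>T^{52}$ contribute $O(X^{1+\ep}/T)$. Thus
\begin{equation}\label{reduced}
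\Sigma=\sum_{a\le T^9}\mu(a)\sum_{b,n\le T^{52}}\sum_{d'}W(abd')\sum_{\Delta\in\Z}\Phi(b^2\Delta)P_{b,n}(\Delta)\chi_\Delta(d')+o(X).
\end{equation}

\emph{Step 3: Poisson summation.} The main term will come from dual frequencies that are essentially squares. This device is due to Soundararajan \cite{Sou}, and it underlies the murmurations of real characters in \cite{LOP}.

Write $d'=gd$ with $g=(d',2n)$. Put $n'=8Q^2n$ and $c=abg$, and write
\[
P_{b,n}(\Delta)\Big(\frac\Delta g\Big)=\sum_{y\bmod n'}\hat\psi(y)e(y\Delta/n').
\]
Then $\hat\psi\ll g^{1/2}n^{\ep-1/2}\eta_b(n)$. The integer $d>1$ is odd, squarefree, and prime to $n'$. Its Gauss sum is $\iota_d\sqrt d$, with $\iota_d=1$ or $i$ according as $d\equiv1$ or $3\pmod4$. Poisson summation turns the inner sum of \eqref{reduced} into
\begin{equation}\label{poisson}
\frac1{b^2\sqrt d}\sum_{h\ne0}\vartheta_h(d)\,\hat\Phi\Big(\frac h{b^2n'd}\Big),\qquad
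\vartheta_h(d)=\iota_d^{-1}\Big(\frac{-hn'}d\Big)\hat\psi(-h\bar d),
\end{equation}
where
\begin{equation}\label{Phihat}
\hat\Phi(y)=\int\Phi(\Delta)e(-y\Delta)\,d\Delta=8\sqrt Q\int\omega(m)\sqrt m\,\Psi(4Qmy)\,dm.
\end{equation}

The integral defining $\Psi$ has a stationary point at $t=0$, and its amplitude vanishes like a square root at $t=\pm1$. Hence $\Psi(z)=c_\pm e(z)|z|^{-1/2}+O(|z|^{-3/2})$ as $z\to\pm\infty$. Integrating by parts, we get
\begin{equation}\label{decay}
\hat\Phi(y)\ll J^{-1}|y|^{-3/2},\qquad\Psi_\beta(z)\ll(1+|z|)^{-3/2},
\end{equation}
the second bound being locally uniform in $\beta$. In particular, \eqref{poisson} converges absolutely. The terms $|h|>H$ contribute $O(XT^{O(1)}H^{-1/2})$ to \eqref{reduced}, with an absolute constant in the exponent. Take $H$ to be a sufficiently large absolute power of $T$, so that this is $o(X)$.

For $|h|\le H$ we sum over $d$. The function $\vartheta_h$ has period $4|h|n'$. Let $\fm=\fm(a,b,n,g,h)$ be the mean, over all positive integers $d$, of the function that equals $\mu^2(d)\vartheta_h(d)$ when $(d,abn')=1$ and vanishes otherwise. Squarefree integers up to $y$ are equidistributed among the reduced classes to any modulus, with error $O(\sqrt y)$ in each class. The weight $W(cd)d^{-1/2}\hat\Phi(h/b^2n'd)$ has size and variation $O(T^{O(1)})$. So each sum over $d$ may be replaced by $\fm$ times the corresponding integral. The total error is $O(X^{1/2}T^{O(1)})$, which is $o(X)$ when $1-\delta$ is small.

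Substitute $d=vX/Qc$ and use \eqref{Phihat}. The result is
\begin{equation}\label{final}
\frac\Sigma X=\frac8{\sqrt Q}\int\omega_0(m)\sum_{a,b,n,g,h}\frac{\mu(a)\fm}{b^2\sqrt{abg}}\,\frac mX\,\Psi_\beta\Big(\frac{\xi m}X\Big)\,dm+o(1),\qquad\xi=\frac{hag}{2bn}.
\end{equation}
Here $g\mid2n$, the product $abg$ is squarefree and prime to $Q$, and $a,b,n,h$ are truncated as above.

\emph{Step 4: convergence.} Suppose that a prime $p\nmid n'$ divides $h$ to an odd power. By quadratic reciprocity, $\vartheta_h(d)$ is then $\leg dp$ times a function whose period is prime to $p$, and so $\fm=0$. Therefore $|h|$ may be restricted to squares times divisors of $n'$. Over such $h$ we have $\sum|h|^{-3/4}\ll n^\ep$. Since $|\fm|\le\max|\hat\psi|$, Lemma \ref{cancel} gives
\[
\sum_{a,b,n,g,h}\frac{|\fm|}{b^2\sqrt{abg}}\,|\xi|^{-3/4}\ll\sum_{a,b,n}a^{-5/4}b^{-7/4}n^{1/4+\ep}\eta_b(n)<\infty,
\]
where now no variable is truncated.

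By \eqref{decay}, we have $x\Psi_\beta(\xi x)\ll x^{1/4}|\xi|^{-3/4}$. So the series in \eqref{final}, with $x$ in place of $m/X$, converges uniformly on compact subsets of $[0,\infty)\times(1,\infty)$. Its sum is continuous and vanishes at $x=0$. We may therefore remove the truncations and let $m/X\to x$. The numbers $\fm$ do not depend on $k$, $\beta$, or $\delta$. Collecting the terms with the same $\xi$, and including the constant factors, defines $C_Q(\xi)$ and completes the proof.
\end{proof}

\end{document}
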